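# The ferromagnetic boundary of Lévy spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the onset of ferromagnetism in the Lévy spin glass with tail exponent $0<\alpha<2$, shift $J_0$ and skewness $\gamma$. The boundary between the spin-glass and ferromagnetic phases has so far been computed with the replica symmetric ansatz, in a region where this ansatz is unstable. We give proofs that use no ansatz. For $\gamma=0$ the boundary $J_c(T)$ leaves the multicritical point with slope $1-\alpha/2$, so cooling can turn the spin glass into a ferromagnet for every $\alpha<2$. The threshold $J_c(T)$ stays positive down to $T=0$, and $J_c(0)/T_c$ equals $(e\alpha)^{1/\alpha}$ up to powers of $\alpha$ as $\alpha\to0$. The result at the multicritical point extends to an explicit range of $\gamma$.

## 1. Introduction

The Sherrington–Kirkpatrick (SK) model [1] with biased couplings has a paramagnetic (P), a spin-glass (SG) and a ferromagnetic (F) phase. Its SG-F line is a sensitive test of replica symmetry. The replica symmetric (RS) solution gives a reentrant line, whereas Toulouse argued that replica symmetry breaking makes it vertical [2]. Pei [3] recently proved this, using a theorem of Lopatto on the Parisi measure [4].

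Cizeau and Bouchaud [5] replaced the Gaussian couplings by stable ones. Each spin then has a few strong bonds, as in the Viana–Bray model [6], on top of infinitely many weak ones. Janzen, Hartmann and Engel [7] found the instabilities of the P phase with replicas. Neri, Metz and Bollé [8] added a skewness and obtained the whole RS phase diagram by population dynamics. Their stability analysis, like that of Janzen, Engel and Mézard [9], finds broken replica symmetry throughout the SG phase. The SG-F line of [8] is therefore an approximation of unknown accuracy.

The rigorous work on this model concerns unbiased couplings. Jagannath and Lopatto [10] proved that the free energy exists for $1<\alpha<2$. Chen, Kim and Sen [11] analysed the high-temperature phase and gave a variational formula. The Mézard–Parisi formula has now been proved for a class of diluted models [12, 13], but locating a phase boundary with it would require solving the hierarchy. On the Bethe lattice, the SG-F line has been studied through bifurcations of the RS recursion [14, 15] and with one step of symmetry breaking [16]. We know of no result on the equilibrium SG-F line of the Lévy model.

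Here we bound this line at all temperatures and determine its tangent at the multicritical point. With $T_c$ the SG temperature and $\gamma=0$, we prove

$$J_c(T)=T_c-\Big(1-\frac\alpha2\Big)(T_c-T)+o(T_c-T),\qquad \inf_{T\ge0}J_c(T)>0 .$$

Thus the vertical line of the SK model occurs only at $\alpha=2$.

Section 2 introduces the model. Section 3 excludes magnetization by comparison with a planted model. In section 4 a cavity computation with controlled errors gives the matching bound near $T_c$. Section 5 treats low temperatures. The main theorem is stated in section 6, and section 7 concludes. Two technical estimates are proved in the appendices.

## 2. The Lévy spin glass

The Hamiltonian is $H=-\sum_{i<j}J_{ij}\sigma_i\sigma_j$, with $N$ Ising spins. As in [8], the couplings are independent and

$$\mathbb E\,e^{ikJ_{ij}}=\exp\Big[\frac{ikJ_0}{N}-\frac1N\Big|\frac{J_1k}{\sqrt2}\Big|^\alpha\Big(1-i\gamma\tan\frac{\pi\alpha}2\,\mathrm{sign}\,k\Big)\Big].$$

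Here $\alpha\in(0,2)$ and $\gamma\in[-1,1]$, with $\gamma=0$ if $\alpha=1$. The Lévy measure of $J_{ij}$ is $\rho(J)dJ/N$, where

$$\rho=(1+\gamma\,\mathrm{sign}J)\rho_0,\qquad \rho_0(J)=\frac{C_\alpha}{|J|^{1+\alpha}},\qquad C_\alpha=\Big(\frac{J_1}{\sqrt2}\Big)^\alpha\frac{\Gamma(\alpha+1)}{\pi}\sin\frac{\pi\alpha}2 .$$

We set $d(x)=\int_{|J|>x}\rho\,dJ=(J_*/x)^\alpha$, with $J_*=(2C_\alpha/\alpha)^{1/\alpha}$.

Write $\beta=1/T$ and $t=\tanh\beta J$. For $k\geq2$ let $a_k=\int\rho\,t^k dJ$ and $I_k=\int_0^\infty x^{-1-\alpha}\tanh^kx\,dx$. Let $I_1=\int_0^\infty x^{-1-\alpha}(\tanh x-x\,\mathbf 1_{\alpha>1})dx$ for $\alpha\neq1$. The natural coordinates of the phase diagram are

$$a_2=\Big(\frac{T_c}T\Big)^\alpha,\quad T_c=(2C_\alpha I_2)^{1/\alpha},\qquad a_1=\beta J_0+\gamma\frac{I_1}{I_2}a_2 ,$$

where the last term is absent if $\gamma=0$. Note that $|a_3|$ and $a_4$ are at most $a_2I_3/I_2$, and that $I_3<I_2$. We put $\gamma_*=I_4/I_3$.

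For a set $B$ of replicas define $\sigma_i^B=\prod_{l\in B}\sigma^l_i$ and $R_B=N^{-1}\sum_i\sigma_i^B$. For one replica this is the magnetization $m$.

The Lévy–Itô decomposition gives an exact description at finite $N$. Take a Poisson process of *bonds* $(i,j,J)$, with intensity $\rho(J)dJ/2N$ on each ordered pair $(i,j)$, including $i=j$. Then $e^{-\beta H}$ is proportional to

$$W(\sigma)=\lim_{\epsilon\to0}\exp\Big[\frac{Nm^2}2\Big(a_1-\int_{|J|>\epsilon}\rho\,t\,dJ\Big)\Big]\prod_{|J|>\epsilon}(1+t\sigma_i\sigma_j). \tag{1}$$

We call the integral in (1) the compensator. The exponential formula for Poisson processes gives

$$\mathbb E\prod_{l\le n}W(\sigma^l)=\exp\Big[\frac N2\sum_{\emptyset\ne B\subset\{1,\dots,n\}}a_{|B|}R_B^2\Big]. \tag{2}$$

We shall also use the Mecke formula and the Poincaré inequality for Poisson processes [17]. The latter bounds a variance by the integrated mean square change caused by adding one point. Hence the bonds with $|J|\le L$ contribute $O(N)$ to the variance of $\ln Z$, given the other bonds. Such identities hold at cutoff $\epsilon$ and pass to the limit because their integrands are $O(t^2)$.

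We add a uniform field $h$ and independent standard Gaussian fields $g_i$:

$$Z(a_1,h,y)=2^{-N}\sum_\sigma W(\sigma)e^{\sum_i(h+\sqrt y g_i)\sigma_i},\qquad p_N(a_1,h,y)=\frac1N\mathbb E\ln\frac{Z(a_1,h,y)}{Z(0,0,0)} .$$

The function $p_N$ is finite for all $\alpha$ and convex in $a_1$. With $\langle\cdot\rangle$ the Gibbs average, its derivatives in $a_1$, $h$ and $y$ are $\frac12\mathbb E\langle m^2\rangle$, $\mathbb E\langle m\rangle$ and $\frac12(1-\mathbb E\langle R_{12}\rangle)$.

The system is *unmagnetized* if $\mathbb E\langle m^2\rangle\to0$ at $h=y=0$. It is *ferromagnetic* if $\liminf\mathbb E\langle m^2\rangle>0$ there. The Edwards–Anderson parameter $q$ is obtained from

$$\frac1y\int_0^y\mathbb E\langle R_{12}\rangle\,dy'=1-\frac2y\big[p_N(a_1,0,y)-p_N(a_1,0,0)\big] \tag{3}$$

by taking $N\to\infty$ and then $y\to0$. We do not assume that these limits exist: bounds on $q$ refer to all limit points. An unmagnetized system is P if $q=0$ and SG if $q>0$.

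Since $\lambda m^2/2\ge hm-h^2/2\lambda$ for $\lambda>0$,

$$p_N(\lambda,0,0)\ge p_N(0,h,0)-\frac{h^2}{2\lambda}. \tag{4}$$

Convexity then gives two criteria, of a kind familiar from the SK model [18, 3].

- **(U)** If $p_N(\lambda,0,0)\to0$ for some $\lambda>0$, the system is unmagnetized for all $a_1<\lambda$.
- **(F)** If $a_1>0$ and $\liminf p_N(a_1,0,0)>0$, the system is ferromagnetic. By (4) it suffices that $\liminf p_N(0,h,0)>h^2/2a_1$ for one $h$.

## 3. The planted model

Nishimori's gauge argument [19] does not apply directly, since shifted stable couplings do not satisfy his symmetry condition. Instead we enclose the model between two others whose bias can be hidden by a random gauge transformation. A superscript $0$ refers to $\gamma=0$.

**Proposition 1.** *Let $a_2\ge1$, $|\gamma|\sqrt{a_2}<\gamma_*$ and $|a_1|<\sqrt{a_2}$. Then $p_N(a_1,0,y)-p^0_N(0,0,y)\to0$ for every $y\ge0$.*

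*Proof.* Fix $L$ and $y$, and set $h=0$. Consider the models (1) with $\rho=(1+b)\rho_0$, where $b$ is odd, $|b|\le1$, and $b=0$ for $|J|>L$. Let $Z_s$ be the zero-field partition function of the bonds with $|J|>L$ alone. Put $\Phi=\ln(Z/Z_s)$ and $P(b,a_1)=\mathbb E\Phi/N$.

Adding a bond changes $\Phi$ by $\ln(1+t\langle\sigma_i\sigma_j\rangle)$. We expand the logarithm as in [20, 21] and use $N^{-2}\sum_{ij}\langle\sigma_i\sigma_j\rangle^k=\langle R_{1\dots k}^2\rangle$. Along a segment in $(b,a_1)$ this gives

$$dP=\sum_{k\ \mathrm{odd}}\frac{\mathbb E\langle R^2_{1\dots k}\rangle}{2k}\,da_k . \tag{5}$$

So $P$ is nondecreasing in each odd $a_k$.

Let $A_k=\int_{|J|\le L}\rho_0|t|^kdJ$ and take $u$ with $u^2a_2<1$. The model with $b=ut$ on $|J|\le L$ and $a_1=uA_2$ has $a_k=uA_{k+1}$ for all odd $k$. For $x\in\{\pm1\}^N$, tilt the law of the model $b=0$, $a_1=0$ by the density

$$\mathcal L_x=\prod_{|J|\le L}(1+u\,t\,x_ix_j).$$

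The gauge transformation $\sigma_i\to x_i\sigma_i$, $J\to x_ix_jJ$, $g_i\to x_ig_i$ preserves $\Phi$. It maps the tilted model to the one just described. Thus $NP(ut,uA_2)=\mathbb E\,\mathcal L\Phi$, where $\mathcal L=2^{-N}\sum_x\mathcal L_x$. As in the block model [22], the second moment is bounded:

$$\mathbb E\mathcal L^2=4^{-N}\sum_{x,x'}e^{u^2A_2(x\cdot x')^2/2N}\le(1-u^2a_2)^{-1/2}.$$

The density $\mathcal L$ has mean one and is independent of the bonds with $|J|>L$. Given those bonds, $\Phi$ has variance $O(N)$. The Cauchy–Schwarz inequality yields

$$P(ut,uA_2)=P(0,0)+O(N^{-1/2}). \tag{6}$$

Now take $b=\gamma\,\mathrm{sign}J$ on $|J|\le L$, so that $a_k=\gamma A_k$ for odd $k\ge3$. By the hypotheses we can choose $u>0$ with $u^2a_2<1$ such that $|a_1|\le uA_2$ and $|\gamma|\le uA_4/A_3$ for all large $L$. The ratio $A_{k+1}/A_k$ increases with $k$, by Cauchy–Schwarz. Hence $|a_k|\le uA_{k+1}$ for all odd $k$.

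By (5), $P(b,a_1)$ lies between $P(-ut,-uA_2)$ and $P(ut,uA_2)$. By (6), it equals $P(0,0)+o(1)$. Subtracting the same statement at $a_1=y=0$ proves the proposition when the signs of the bonds with $|J|>L$ are symmetric. Appendix A shows that restoring their bias has no effect as $L\to\infty$. ∎

By (U), the system is unmagnetized for $a_1<\sqrt{a_2}$ whenever $a_2\ge1$ and $|\gamma|\sqrt{a_2}<\gamma_*$.

The proposition also bounds $q$. Together with (4) it gives $\limsup p^0_N(0,h,0)\le h^2/(2\sqrt{a_2})$. For $\gamma=a_1=0$, the uniform field is gauge equivalent to independent fields $\pm h$. We replace these one at a time by Gaussian fields of variance $h^2$. The first three moments agree and the fourth derivative of $\ln Z$ in one field is bounded, so $p^0_N(0,0,h^2)=p_N^0(0,h,0)+O(h^4)$. By (3),

$$q\ge1-a_2^{-1/2} \tag{7}$$

under the hypotheses of Proposition 1.

## 4. Cavity method

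We now prove ferromagnetism just beyond the curve $a_1=\sqrt{a_2}$. By (F) it suffices to study the response to a field at $a_1=0$. In this section $a_1=0$ and $\gamma$ is arbitrary.

### 4.1 The cavity equations

The following preliminary bound is proved in appendix B.

**Lemma 2.** *(a) For each $\kappa>0$ there is $\delta_0>0$ such that $\mathbb P(Z(0,0,0)\ge e^{-\kappa N})\to1$ if $a_2\le1+\delta_0$.*

*(b) For each $\eta>0$ there are $\delta_0,c>0$ with the following property. If $a_2\le1+\delta_0$ and $h=y=0$, then with probability tending to one, $\langle\mathbf 1\{|R_B|>\eta\}\rangle\le e^{-cN}$ for $2\le|B|\le4$.*

We follow Talagrand's form of the cavity method [23]. Multiply by $s\in[0,1]$ the intensity of the bonds at site $N$, their compensator, and the parameters $h$ and $y$ at that site. Let $\nu_s=\mathbb E\langle\cdot\rangle$ in this system. Write $\omega^B=\sigma_N^B$, and omit site $N$ from the overlaps.

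Fix a small $\eta$, and assume $a_2\le1+\delta_0$ and $0\le h,y\le\delta_0\le\eta$. The fields and the interpolation change $\beta H$ by at most $N(h+\sqrt y)+o(N)$, in probability and uniformly in $s$. After decreasing $\delta_0$, Lemma 2(b) therefore lets us truncate $R_B$ to $[-\eta,\eta]$ for $2\le|B|\le4$.

Below we omit terms that vanish as $N\to\infty$. The constants in $O(\cdot)$, and constants $K$, depend only on $\alpha$.

Let $f$ be a function of $n$ replicas. Adding a bond $(N,j,J)$ changes $\langle f\rangle$ into

$$\langle f\rangle_{t,j}=\frac{\langle f\prod_{l\le n}(1+t\omega^l\sigma^l_j)\rangle}{(1+x)^n},\qquad x=t\langle\sigma_N\sigma_j\rangle .$$

Replace $(1+x)^{-n}$ by its cubic Taylor polynomial $\Pi(x)$. The error is $\langle f\rangle_{t,j}[1-(1+x)^n\Pi(x)]=O(\|f\|_\infty x^4)$, even for very strong bonds.

We integrate over $J$ and sum over $j$. The compensator cancels the terms linear in $t$. The uniform field supplies terms of the same form, and the Gaussian field contributes $O(y\|f\|_\infty)$. Hence

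$$\frac{d}{ds}\nu_s(f)=\sum_Bc_B\,\nu_s(f\omega^Br_B)+O\big(\|f\|_\infty(X_s+y)\big). \tag{8}$$

The notation in (8) is as follows.

- $B$ runs over the nonempty sets $B'\cup\{n+1,\dots,n+k\}$ with $B'\subset\{1,\dots,n\}$ and $0\le k\le3$, and $c_B=\binom{-n}k$.
- $r_B=h$ if $|B|=1$, and $r_B=a_{|B|}R_B$ otherwise.
- $X_s=N^{-1}\sum_{j<N}\mathbb E\langle\sigma_N\sigma_j\rangle^4=\nu_s(\omega^{1234}R_{1234})$.

At $s=0$ the spin $\sigma_N$ is free. So $\nu_0(\omega^Cf)=0$ if $C\neq\emptyset$ and $f$ does not involve site $N$.

Put $\Delta=h^2+y+\sup_s\nu_s(R_{12}^2)$. Since $\nu_s(R_B^2)=N^{-2}\sum_{i,j<N}\mathbb E\langle\sigma_i\sigma_j\rangle^{|B|}$, we have $\nu_s(R_B^2)\le\Delta$ for $|B|\ge2$. Likewise $\nu_s(R_B^2)\le\nu_s(R_{1234}^2)$ for $|B|\ge4$. We now integrate (8) for a sequence of choices of $f$. The set $A$ always satisfies $2\le|A|\le4$.

*Step 1.* Taking $f=\omega^{1234}R_{1234}$ gives $\sup_sX_s\le K\Delta+K\eta\sup_sX_s$. So $X_s=O(\Delta)$.

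*Step 2.* Let $v$ be $h$ or any $R_B$ with $|B|\ge2$. For $f=\omega^CR_Av$, each term of (8) is $O(\eta\Delta)$, by Cauchy–Schwarz and $|R_A|\le\eta$. Therefore

$$\nu_s(\omega^CR_Av)=\mathbf 1_{C=\emptyset}\,\nu_1(R_Av)+O(\eta\Delta). \tag{9}$$

In particular $\Delta\le2(h^2+y+\nu_1(R_{12}^2))$ for small $\eta$.

*Step 3.* For $f=\omega^CR_A$, equation (9) removes all terms of (8) except $B=C$, which has $c_B=1$. Thus

$$\nu_s(R_A)=\nu_1(R_A)+O(\eta\Delta),\qquad \nu_s(\omega^CR_A)=s\,\nu_1(R_Ar_C)+O(\eta\Delta)\quad(C\ne\emptyset). \tag{10}$$

*Step 4.* Take $C=A$ and $s=1$ in (10). Symmetry between sites gives $(1-a_{|A|})\nu_1(R_A^2)=O(\eta\Delta)$. For small $\delta_0$, both $a_3$ and $a_4$ stay away from $1$. Using (9) and (10), we conclude that $X_s$, and $\nu_s(R_B^2)$ for $|B|\ge3$, are $O(\eta\Delta)$. Equations (8) and (10) with Cauchy–Schwarz then give

$$\nu_s(\omega^CR_B)=O(\sqrt\eta\,\Delta+y)\quad\text{if } C\neq\emptyset,\ |B|\ge2\text{ and }\max(|B|,|C|)\ge3. \tag{11}$$

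*Step 5.* Take $f=\omega^C$ with $1\le|C|\le3$. Each term $B\ne C$ of (8) vanishes at $s=0$ and has derivative $O(\Delta)$. Therefore

$$\nu_s(\omega^C)=s\,\nu_1(r_C)+O(\Delta). \tag{12}$$

Write $M=\nu_1(m)$, $Q=\nu_1(R_{12})$, $w=\nu_1(R_{12}^2)$ and $U=\nu_1(R_{12}R_{13})$. For $f=\omega^1$ and $f=\omega^1\omega^2$, equations (8) and (11) give

$$\frac d{ds}\nu_s(\omega^1)=h-h\,\nu_s(\omega^{12})-a_2\nu_s(\omega^2R_{12})+O(\sqrt\eta\,\Delta+y),$$

$$\frac d{ds}\nu_s(\omega^{12})=2h\,\nu_s(\omega^1-\omega^{123})+a_2\nu_s(R_{12})-4a_2\nu_s(\omega^{23}R_{13})+O(\sqrt\eta\,\Delta+y).$$

By (10) and (12), the two subtracted terms in the first line both equal $s\,a_2hQ+O(\eta\Delta)$. In the second line the first term is $O(h^2+\eta\Delta)$, and $\nu_s(\omega^{23}R_{13})=s\,a_2U+O(\eta\Delta)$. Integration over $s$ yields

$$M=h(1-a_2Q)+O\big(\sqrt\eta\,(w+h^2)+y\big), \tag{13}$$

$$(a_2-1)Q=2a_2^2U+O\big(\sqrt\eta\,w+h^2+y\big). \tag{14}$$

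### 4.2 The response to a small field

Replica symmetry would close these equations with $U=w=Q^2$. We use stochastic stability [24] instead. Gaussian integration by parts gives

$$\partial_yQ=N\,\mathbb E\langle R_{12}^2-4R_{12}R_{13}+3R_{12}R_{34}\rangle .$$

Denote by a bar the average over $y\in[0,y_0]$. Since $0\le Q\le1$ and $\mathbb E\langle R_{12}R_{34}\rangle\ge Q^2$, we obtain $4\bar U\ge\bar w+3\bar Q^2$ as $N\to\infty$. Equation (14) becomes

$$(a_2-1)\bar Q+K(h^2+y_0)\ge\Big(\frac{a_2^2}2-K\sqrt\eta\Big)\bar w+\frac32a_2^2\bar Q^2,\qquad \bar w\ge\bar Q^2. \tag{15}$$

Suppose first that $a_2\le1$, and choose $\eta$ with $K\sqrt\eta\le a_2^2/4$. Then $\bar Q^2\le\bar w\le K'(h^2+y_0)$, where $K'$ depends on $a_2$. By (13), $\bar M\ge h-K'(h^2+y_0)$. We integrate over $h$ and let $y_0\to0$, using $|\partial_yp_N|\le\frac12$. For small $h$,

$$\liminf p_N(0,h,0)\ge\frac{h^2}2-K'h^3. \tag{16}$$

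Suppose next that $a_2=1+\delta$ with $\delta>0$. Fix a small $\theta$ and take $\eta=\theta^6$, $\delta\le\delta_0$, $h\le\theta\delta$ and $y_0\le\theta^2\delta^2$. Then (15) gives

$$\bar Q\le\delta\Big(\frac12+K\theta^2\Big),\qquad\bar w\le K\delta^2 .$$

By (13), $\bar M\ge h(1-\delta/2-K\theta^2\delta)-K\theta^3\delta^2-Ky_0$. Integrating up to $h=\theta\delta$ and letting $y_0\to0$ gives

$$\liminf p_N(0,h,0)\ge\frac{h^2}2\Big(1-\frac\delta2-K\theta^2\delta\Big),\qquad h=\theta\delta. \tag{17}$$

## 5. Low temperatures

Let $\gamma=0$. Proposition 1 excludes magnetization for $J_0<T\sqrt{a_2}$, but this bound vanishes as $T\to0$. A uniform bound requires $1-q=O(T)$. We obtain it from the rigidity of the strongest bonds of each spin.

### 5.1 The backbone of leading bonds

Fix $L$. Among the bonds with $|J|\le L$ joining $i$ to other sites, call the 32 strongest the *leading bonds* of $i$.

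**Lemma 3.** *With probability tending to one, in every set $V$ of at most $N/2$ sites, at least half of the sites have a leading bond to the complement of $V$.*

*Proof.* Give each bond the arrival time $d(|J|)-d(L)$. On each pair of sites these times form a Poisson process of rate $1/N$. Put $\xi=|V|/N$. For $i\in V$, let $\tau_i$ be the first arrival of a bond from $i$ to the complement. The $\tau_i$ are independent exponentials of rate $1-\xi$.

If $V$ violates the claim, more than half of its sites $i$ have 32 bonds inside $V$ arriving before $\tau_i$. Then $Y\ge8|V|$, where $Y$ counts the bonds $\{i,j\}\subset V$ arriving before $\max(\tau_i,\tau_j)$.

Given the $\tau_i$, the variable $Y$ is Poisson with mean at most $\xi\sum_i\tau_i$. For $z=(1+\xi)/2\xi\ge3/2$ this gives $\mathbb Ez^Y\le2^{|V|}$. So $V$ violates the claim with probability at most $(2z^{-8})^{|V|}$.

There are at most $(e/\xi)^{|V|}\le(2ez)^{|V|}$ sets of this size. The total probability is at most $\sum_{|V|\ge1}(4ez^{-7})^{|V|}$, summed over sizes. Each term is below $(2/3)^{|V|}$ and tends to zero for fixed $|V|$, so the sum tends to zero. ∎

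Consider a Gibbs measure with weight $\mu(\sigma)\prod_{|J|\le L}(1+t\sigma_i\sigma_j)$, where $\mu>0$ is an arbitrary fixed function. Apply Lemma 3 to the smaller of the two sets on which two replicas agree or disagree. It has $N(1-|R_{12}|)/2$ sites. A bond $(i,j)$ crosses its boundary with Gibbs probability $(1-\langle\sigma_i\sigma_j\rangle^2)/2$. Hence

$$\mathbb E\langle1-|R_{12}|\rangle\le2\,\mathbb E\sum_{\text{leading bonds }(1,j)\text{ of }1}\big(1-\langle\sigma_1\sigma_j\rangle^2\big)+o(1).$$

We evaluate the sum by integrating over one coupling, as in Wegner's estimate [25]. Let $\Lambda$ be the strength of the weakest leading bond of site 1. A new bond is leading if $\Lambda<|J|\le L$. After it is added, $1-\langle\sigma_1\sigma_j\rangle^2=T\,\partial_J\langle\sigma_1\sigma_j\rangle$, and the integral of this over all $J$ is $2T$. By the Mecke formula, the expected sum is therefore at most $2T\,\mathbb E\rho_0(\Lambda)$.

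Now $\rho_0(\Lambda)=\alpha\,d(\Lambda)^{1+1/\alpha}/2J_*$. Also $d(\Lambda)-d(L)$ is a Gamma variable of shape 32 and rate $1-1/N$. Uniformly in $\mu$ we obtain

$$\mathbb E\langle1-|R_{12}|\rangle\le T\chi_L+o(1),\qquad \lim_{L\to\infty}\chi_L=\chi:=\frac{2\alpha\,\Gamma(33+1/\alpha)}{31!\,J_*}. \tag{18}$$

### 5.2 Absence of magnetization

We use Talagrand's positivity principle in Panchenko's form [26, Theorem 1]. For each $\varepsilon>0$ it provides a random perturbation of the Hamiltonian that is conditionally centred Gaussian, with variance bounded independently of $N$. After this perturbation, any given measure on configurations satisfies $\mathbb E\langle\mathbf 1\{R_{12}\le-\varepsilon\}\rangle\le\varepsilon$.

The perturbation changes $N^{-1}\mathbb E\ln Z$ by $O(1/N)$. It can be included in $\mu$, as can a Gaussian field. So (18) gives $1-\mathbb E\langle R_{12}\rangle\le T\chi_L+4\varepsilon+o(1)$ in the perturbed system, at every field variance. Integrating over this variance and letting $\varepsilon\to0$, we find for all $y'\ge0$

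$$\frac1N\mathbb E\ln\big\langle e^{\sqrt{y'}\sum_ig'_i\sigma_i}\big\rangle\le\frac12T\chi_L\,y'+o(1). \tag{19}$$

Here the $g_i'$ are new standard Gaussians, and the bound is again uniform in $\mu$.

Now let $\mu$ consist of the bonds with $|J|>L$ and the field $\sqrt y g$. Let $m_x=N^{-1}\sum_ix_i\sigma_i$, with independent random signs $x_i$. For $\lambda>0$, gauge invariance gives

$$p_N(\lambda,0,y)-p_N(0,0,y)=\frac1N\mathbb E\ln\big\langle e^{\lambda Nm_x^2/2}\big\rangle\ge0 .$$

Given $\mu$, the quantity $N^{-1}\ln\langle e^{hNm_x}\rangle$ has variance $O(1/N)$. Its mean is at most $\frac\pi4T\chi_Lh^2+o(1)$. This follows from (19) with $y'=\pi h^2/2$, by writing $g_i'=x_i|g_i'|$ and applying Jensen's inequality to the $|g_i'|$.

Finally, $\lambda m_x^2/2=\max_{|h|\le\lambda}(hm_x-h^2/2\lambda)$, and this maximum is approximated uniformly on a finite grid of $h$. Therefore

$$\limsup\big[p_N(\lambda,0,y)-p_N(0,0,y)\big]\le\max_{|h|\le\lambda}\Big(\frac\pi4T\chi_L-\frac1{2\lambda}\Big)h^2 .$$

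Taking $L$ large and $\lambda=\beta J_0$, we conclude that at every temperature

$$p_N(\beta J_0,0,y)-p_N(0,0,y)\to0\qquad\text{for }0\le J_0<\frac2{\pi\chi}. \tag{20}$$

### 5.3 Ferromagnetism at large shift

Choose $L$ with $d(L)=1/8$. With probability tending to one, at most $N/4$ sites touch a bond with $|J|>L$. Also, the energy of the weaker bonds is at most $KN$ in absolute value for all configurations, with $K$ now depending on $\alpha$ and $J_1$. This follows from Hoeffding's inequality for their signs and a union bound.

Take a ground state at $J_0=0$ and set all untouched spins to $+1$. This costs at most $2KN$ and gives $m\ge1/2$. Hence

$$\liminf Tp_N(\beta J_0,0,0)\ge J_0/8-2K-T\ln2. \tag{21}$$

For $\alpha\le1/2$ there is a sharper bound. At $J_0=0$ in a field $h=\beta H_0\geq0$, we have $\langle\sigma_1\rangle=\tanh\beta(H_0+X)$. The cavity field satisfies $|X|\le S$, where $S$ is the sum of $|J|$ over the bonds of site 1. Reversing these bonds reverses $X$ and preserves $S$. Thus

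$$\mathbb E\langle m\rangle\ge\mathbb P(S\le H_0/2)\tanh(\beta H_0/2).$$

Take $L=\alpha^{1/\alpha}J_*$, so that $d(L)=1/\alpha$. Site 1 has no bond stronger than $L$ with probability at least $e^{-1/\alpha}$. The weaker bonds contribute at most $L/(1-\alpha)\le2L$ to the mean of $S$. By independence and Markov's inequality, $\mathbb P(S\le4L)\ge\frac12e^{-1/\alpha}$.

For $T\le L$ and $8L\le H_0\le16L$ we get $\mathbb E\langle m\rangle\ge\frac14e^{-1/\alpha}$. Integrating over $H_0$ and using (4),

$$Tp_N(\beta J_0,0,0)\ge2Le^{-1/\alpha}-128L^2/J_0. \tag{22}$$

The quantity $Tp_N(\beta J_0,0,0)$ differs from the mean gain in ground-state energy per spin by at most $T\ln2$. That gain is convex in $J_0$, and $m^2/2$ of any ground state is a subgradient. Since (20)–(22) hold for all small $T$, their consequences through (U) and (F) also hold at $T=0$.

## 6. Phase diagram

The quantity $\mathbb E\langle m^2\rangle$ increases with $J_0$. So there is a threshold below which the system is unmagnetized, and one above which it is ferromagnetic. Every statement about $J_c(T)$ applies to both thresholds.

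**Theorem.** *Let $0<\alpha<2$ and $|\gamma|\le1$, with $\gamma=0$ if $\alpha=1$.*

*(i) Let $T\ge T_c$. The system is ferromagnetic for $a_1>1$ and unmagnetized for $a_1<1$. For $0\le a_1<1$ it has $q=0$.*

*(ii) Let $0<T<T_c$ and $|\gamma|\sqrt{a_2}<\gamma_*$. The system is unmagnetized for $a_1<\sqrt{a_2}$. For $|a_1|<\sqrt{a_2}$ it has $q\ge1-(T/T_c)^{\alpha/2}$.*

*(iii) For each $\theta>0$ there is $\delta_0>0$ such that the system is ferromagnetic whenever $1<a_2<1+\delta_0$ and $a_1>a_2^{1/2+\theta}$.*

*(iv) Let $\gamma=0$. There is a finite $K_\alpha$ such that*

$$\frac{31!\,J_*}{\pi\alpha\,\Gamma(33+1/\alpha)}\le J_c(T)\le K_\alpha J_*\qquad\text{for all }0\le T\le T_c .$$

*If $J_0\geq0$ is below the left-hand side and $0<T<T_c$, then $q\ge1-(T/T_c)^{\alpha/2}$. If $\alpha\le1/2$ and $T\le\alpha^{1/\alpha}J_*$, then $J_c(T)\le64(e\alpha)^{1/\alpha}J_*$.*

*Proof.* (i) Ferromagnetism follows from (16) and (F). For $0\le a_1<1$, equation (2) gives $\mathbb EZ(a_1,0,0)\le(1-a_1)^{-1/2}$. With Lemma 2(a), the ratio $N^{-1}\ln[Z(a_1,0,0)/Z(0,0,0)]$ tends to zero in probability. It lies in $[0,a_1/2]$, so $p_N(a_1,0,0)\to0$ and (U) applies. Since $p_N(a_1,0,y)\ge p_N(0,0,y)$, the quantity (3) is at most $\bar Q+o(1)$, evaluated at $a_1=h=0$ and $y_0=y$. This is $O(\sqrt y)$ by (15), so $q=0$.

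(ii) This is Proposition 1 with (U) and (7).

(iii) This is (17) with (F).

(iv) The lower bound follows from (20) and (U). By (20), $q$ takes its value at $J_0=0$, so (7) applies. The upper bounds follow from (21), (22) and (F). ∎

Part (i) confirms the P-F line of [7, 8]. For unbiased couplings with $1<\alpha<2$, the P phase was established in [11]. Parts (ii) and (iii) show that for $|\gamma|<\gamma_*$ the SG-F line is tangent to $a_1^2=a_2$ at the multicritical point $a_1=a_2=1$. This is the tangent that (13) and (14) give under the RS closure. The theorem shows that it is exact for the Gibbs measure.

We now translate the theorem to the two diagrams of [8].

**The $(T,J_0)$ diagram at $\gamma=0$.** Here $J_c(T)=T$ for $T\ge T_c$. Below $T_c$,

$$J_c(T)\ge T_c\Big(\frac T{T_c}\Big)^{1-\alpha/2},\qquad J_c(T)=T_c-\Big(1-\frac\alpha2\Big)(T_c-T)+o(T_c-T).$$

For every $\alpha<2$ and $J_0$ slightly below $T_c$, cooling therefore produces P, then SG, then F. The order is opposite to that of reentrance. Any reentrance, such as that of the RS lines of [8] at larger $\alpha$, can only appear away from the multicritical point.

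**Zero temperature.** A small shift does not magnetize the ground state, for any $\alpha$. As $\alpha\to0$, the ratio $T_c/J_*=(\alpha I_2)^{1/\alpha}$ tends to a positive constant. Stirling's formula in (iv) then gives, for small $\alpha$,

$$c\,\alpha^{32}\le\frac{J_c(0)}{(e\alpha)^{1/\alpha}\,T_c}\le C ,$$

with absolute constants $c,C>0$. The shrinking of the SG phase for heavier tails, observed in [8], is thus faster than exponential in $1/\alpha$ at $T=0$.

**Skewed couplings at $J_0=0$.** The multicritical point lies at $\gamma_c=I_2/I_1$. For $\alpha<1$, Cauchy–Schwarz gives $0<\gamma_c<\gamma_*$. The system is then a spin glass for all $T<T_c$ and

$$|\gamma|<\gamma_c\,(T/T_c)^{\alpha/2}.$$

On the side $\gamma>0$, this curve is tangent to the SG-F line at $T_c$. For $\alpha>1$ one has $\gamma_c<0$. The same statements then hold with $|\gamma_c|$, on the side $\gamma<0$, provided $|\gamma_c|<\gamma_*$. This is the case for $\alpha$ close to 1.

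## 7. Conclusion

We have obtained the P-F line of the Lévy spin glass, the tangent of its SG-F line at the multicritical point, and bounds on that line down to zero temperature. Nothing was assumed about the organization of pure states. Heavy tails tilt the vertical SK boundary in favour of the ferromagnet near $T_c$. At low temperature the strongest bonds of each spin keep the response to a field bounded, and this protects the SG phase.

Three questions remain open here. We have only bounds on $J_c(T)$ away from $T_c$. The absence of magnetization below $T_c$ is proved for skewed couplings only when $|\gamma|\sqrt{a_2}<\gamma_*$. Finally, we have not located the line inside the F phase at which replica symmetry breaks.

## Appendix A. The signs of the strongest bonds

Redraw symmetrically the signs of all bonds with $|J|>L$, keeping $a_1$ fixed. We show that the change in $p_N(a_1,0,y)$ vanishes when $N\to\infty$ and then $L\to\infty$.

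The logarithmic ratio defining $p_N$, divided by $N$, is bounded in $L^2$. So it suffices to show that $N^{-1}\ln Z$ changes little in probability. The factors $\cosh\beta J$ are unchanged, so we may compare energies. The compensator changes by at most $d(L)$, which is negligible.

For $\alpha>1$, the energy changes by at most $2\sum_{|J|>L}|J|$. This has mean $O(NL^{1-\alpha})$.

For $\alpha<1$, fix $L_0$ with $d(L_0)=1/2$. The bonds with $|J|>L_0$ form a subcritical random graph. Mark those of its clusters that contain a bond with $|J|>L$. The expected number of marked sites is $O(NL^{-\alpha})$.

The number of bonds in clusters with a cycle is bounded in probability. Each of them exceeds $L$ with probability $(L_0/L)^\alpha$. So all marked clusters are trees, with probability tending to one as $L\to\infty$.

On this event, a gauge transformation supported on the marked sites restores the original signs of all bonds with $|J|>L_0$. It changes the remaining terms of $\beta H$ by at most a constant times

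$$\sum_{i\ \mathrm{marked}}\Big(1+|g_i|+\sum_{\text{bonds of }i,\ |J|\le L_0}|J|\Big).$$

The summands are independent of the marks and have bounded mean, because $\alpha<1$. The change therefore has mean $O(NL^{-\alpha})$.

## Appendix B. Proof of Lemma 2

**(a)** Call a bond weak if $|J|\le\epsilon$. For small $\delta_0$ we can choose $\epsilon$ so that the weak bonds have $|t|\le1/2$ and contribute at most $2\delta_0$ to $a_2$, while the others contribute $a_2'<1$. Factorize (1) accordingly, giving each class of bonds its own compensator. Let $Z'$ and $\langle\cdot\rangle'$ refer to the system without weak bonds, and let $W_w$ be the weak factor.

Jensen's inequality gives $\ln Z\ge\ln Z'+\langle\ln W_w\rangle'$. Given the other bonds, the last term has variance $O(N)$. Its mean is at least $-\delta_0N$, because $\ln(1+x)-x\ge-x^2$ for $|x|\le1/2$. It remains to show that $\ln Z'\ge-\delta_0N$ with probability tending to one.

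Let $\mathcal F$ be generated by the bonds with $|J|>L$, and let $Z_s$ be their compensated partition function. Then $\mathbb E[Z'|\mathcal F]=Z_s$. By (2), $\mathbb EZ'^2\le(1-a_2')^{-1/2}$.

These strong bonds form a forest with probability $1-O(d(L))$. On a forest the product $\prod(1+t\sigma_i\sigma_j)$ has uniform average one. Jensen's inequality then gives $Z_s\ge e^{-d(L)n_c/2}$, where $n_c$ is the average over sites of the cluster size. Moreover $\mathbb En_c\le1/(1-d(L))$.

Thus, outside an event whose probability vanishes as $L\to\infty$ uniformly in $N$, we have $Z_s\ge1/2$ and $\mathbb E[Z'^2|\mathcal F]\le L$. The Paley–Zygmund inequality then gives

$$\mathbb P(Z'\ge1/4\,|\,\mathcal F)\ge\frac1{16L}.$$

Since $\mathrm{Var}(\ln Z'|\mathcal F)=O(N)$, this forces $\mathbb E[\ln Z'|\mathcal F]\ge-O(\sqrt N)$. Chebyshev's inequality finishes the proof, with $N\to\infty$ followed by $L\to\infty$.

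**(b)** Under the uniform measure, $R_B$ takes $N+1$ values, and the value $r$ has probability at most $e^{-N(r^2/2+r^4/12)}$. For small $\delta_0$ we have $a_2\le2$ and $|a_3|,a_4\le1-\zeta$, with $\zeta>0$ depending only on $\alpha$. Take $\eta_2<\eta_3<\eta$ and define three events:

- $E_2$: two replicas have $|R_{12}|>\eta_2$.
- $E_3$: three replicas have all pair overlaps at most $\eta_2$ in absolute value, and $|R_{123}|>\eta_3$.
- $E_4$: four replicas have pair overlaps at most $\eta_2$ and triple overlaps at most $\eta_3$ in absolute value, and $|R_{1234}|>\eta$.

Equation (2) with $a_1=0$ gives $\mathbb E[Z^n\langle\mathbf 1_{E_n}\rangle]\le(N+1)e^{-Nc_n}$, where

$$c_2=\frac{\eta_2^4}{12}-\frac{\delta_0}2,\qquad c_3=\frac{\zeta\eta_3^2}2-3\eta_2^2,\qquad c_4=\frac{\zeta\eta^2}2-6\eta_2^2-2\eta_3^2 .$$

Choose $\eta_3$, $\eta_2$ and $\delta_0$, in this order, so that all three are positive. Apply part (a) with $8\kappa<\min_nc_n$, decreasing $\delta_0$ if necessary. Markov's inequality shows that each $\langle\mathbf 1_{E_n}\rangle$ is exponentially small with probability tending to one. A union bound over pairs and triples of replicas proves (b). ∎
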